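\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Supp}{Supp}

\title{Log Discrepancies in Toric Mori Contractions via Plane Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexeev and Borisov proved that the base of an $\eps$-log terminal toric
Mori fiber space is $\delta$-log terminal, where $\delta>0$ depends only on
$\eps$ and the dimensions. We give a short proof of their theorem from
Minkowski's theorem in the plane, using neither the boundedness of toric Fano
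varieties nor the canonical bundle formula. In relative dimension $m$ it
yields an explicit $\delta$ of order $\eps^{2^m}$, and this order is optimal
for every $m$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the toric case of a conjecture of
M\textsuperscript{c}Kernan.

\begin{Conjecture}[M\textsuperscript{c}Kernan]\label{conj}
Given positive integers $m,n$ and $\eps>0$, there is a $\delta>0$ with the
following property. Whenever $f\colon X\to Y$ is a Mori fiber space with
$\dim Y=n$, and $X$ is $\bQ$-factorial and $\eps$-log terminal of dimension
$m+n$, the base $Y$ is $\delta$-log terminal.
\end{Conjecture}

Our varieties are normal and defined over $\mathbb C$, and the terminology is
that of \cite{KM}. A \emph{Fano contraction} is a projective morphism
$f\colon X\to Y$ such that $f_*\mathcal O_X=\mathcal O_Y$ and $-K_X$ is
$\bQ$-Cartier and $f$-ample. It is a \emph{Mori fiber space} if also
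$\rho(X/Y)=1$ and $\dim X>\dim Y$. In that case $Y$ is $\bQ$-factorial
whenever $X$ is \cite[Lemma 5-1-5]{KMM}.

A variety $X$ with $\bQ$-Cartier canonical class is \emph{$\eps$-log
terminal} ($\eps$-lt) if all exceptional divisors over $X$ have log
discrepancy greater than $\eps$. Decreasing $\eps$ weakens this condition, so
it suffices to consider the conjecture for $\eps<1$. We write $\mld(X)$ for
the infimum of the log discrepancies of all prime divisors over $X$,
exceptional or not.

\medskip

The toric case was first proved by Alexeev and Borisov
\cite[Theorem 1.3]{AB}. They determine the fan of $X$ and apply the box
principle, which gives a $\delta$ depending on the general fiber. They then
invoke the finiteness of the set of $\eps$-lt toric Fano varieties of given
dimension \cite{BB}.

Several other proofs have since come out of stronger theorems. Birkar and
Y.~Chen \cite{BC} reduce to relative dimension one by means of the toric
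Minimal Model Program, the same finiteness theorem, and the canonical bundle
formula for generalized pairs. B.~Chen \cite{Chen} removed the finiteness
theorem from their argument. Using his estimate for fibrations of relative
dimension one \cite{Chen1}, he obtained an explicit $\delta$ of order
$\eps^{2^m}$. Ambro \cite{AmbroMld} deduced a bound of order
$\eps^{2^{m+n-1}}$ from a theorem on hyperplane sections, which rests on a
flatness theorem for lattice-free convex bodies and on an extension result
for linear forms. Without the toric assumption, the conjecture was proved by
Birkar \cite{Birkar}.

\medskip

Our purpose is to give a direct proof of the theorem of Alexeev and Borisov,
in the following form. Put
\[
  \delta_m(\eps)=\frac{\eps^{2^m}}{\prod_{i=1}^m(2i)^{2^{i-1}}},
  \quad\text{so that}\quad
  \delta_0(\eps)=\eps,\quad
  \delta_m(\eps)=\delta_{m-1}\Bigl(\frac{\eps^2}{2m}\Bigr).
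\]

\begin{Theorem}\label{thm:main}
Let $f\colon X\to Y$ be a toric Fano contraction of relative dimension $m$
such that $K_Y$ is $\bQ$-Cartier, and let $0<\eps<1$. If $X$ is $\eps$-lt,
then $Y$ is $\delta_m(\eps)$-lt. In particular, Conjecture~\ref{conj} is true
for toric morphisms of toric varieties.
\end{Theorem}

Apart from the standard toric dictionary, the proof uses only
Carath\'eodory's theorem and Minkowski's theorem for a parallelogram. It
needs no description of the fan, no boundedness or flatness theorem, and no
birational modification of $X$.

The statement itself is due to B.~Chen \cite[Theorem 1.2]{Chen}, with $2i^2$
in place of our $2i$, and the proof owes two ideas to earlier work. Lifting a
lattice point from the base and approximating its multiples is the idea of
\cite{AB}. Lowering the relative dimension one step at a time is the idea of
\cite{BC}, and doing so with a toric valuation of log discrepancy at most $m$
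comes from \cite{Chen}, the work closest to ours. What we add is that this
induction can be run on an arbitrary convex set, where each step is a lattice
point problem in a plane. The intermediate varieties, the generalized pairs
on them and the appeal to \cite{Chen1} then all disappear. Induction by
lattice projection is a familiar device in the geometry of numbers; see
\cite{AmbroFib} for another use of it with toric fibrations.

The correct power of $\eps$ was asked for in \cite[Section 3]{AB}. The short
argument attains it:

\begin{Theorem}\label{thm:example}
For all integers $m\ge1$ and $l\ge2$ there is a $\bQ$-factorial toric Mori
fiber space $X\to Y$ of relative dimension $m$ over a surface, with
$\mld(X)=1/l$ and $\mld(Y)<\mld(X)^{2^m}$.
\end{Theorem}

For $m=2$, examples of this order are given in \cite[Theorem 1.5]{AB}. Ours
are a small modification of \cite[Example 1.4]{Chen}, which shows that the
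exponent $2^m$ is optimal for multiplicities of fibers over a curve.

\section{Proofs of the main results}

We start with the toric dictionary, for which see \cite{CLS} or
\cite{Fulton}. Let $X$ be the toric variety of a fan $\Sigma_X$ in
$N_X\otimes\bR$, and let $P_i\in N_X$ be the primitive generators of its
rays. If $K_X$ is $\bQ$-Cartier, there is a function $\ell_X$ on
$\Supp\Sigma_X$, linear on every cone, with $\ell_X(P_i)=1$ for all $i$. We
put
\[
  U_X=\{x\in\Supp\Sigma_X \mid \ell_X(x)\le1\}.
\]
A map of lattices and its real extension are denoted by the same letter, and
$\ker$ always means the real kernel.

\begin{Fact}\label{fact:lt}
The values of $\ell_X$ at primitive lattice points are the log discrepancies
of the toric divisors over $X$. For $0<\eps<1$, the variety $X$ is $\eps$-lt
if and only if $\eps U_X\cap N_X=\{0\}$.
\end{Fact}

\begin{Fact}\label{fact:proper}
A proper toric morphism $f\colon X\to Y$ with $f_*\mathcal O_X=\mathcal O_Y$
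comes from a surjection $F\colon N_X\to N_Y$ satisfying
$\Supp\Sigma_X=F^{-1}(\Supp\Sigma_Y)$.
\end{Fact}

\begin{Fact}\label{fact:convex}
If in addition $Y$ is affine and $-K_X$ is $f$-ample, then $U_X$ is convex.
Indeed, a positive multiple of $-K_X$ is globally generated, so $\ell_X$ is a
maximum of linear functions on the convex cone $\Supp\Sigma_X$.
\end{Fact}

We also use two classical theorems. By \emph{Carath\'eodory's theorem}, a
nonnegative combination of vectors in an $m$-dimensional space is a
nonnegative combination of at most $m$ of them. By \emph{Minkowski's
theorem}, a compact convex subset of $\bR^2$ that is symmetric about $0$ and
has area at least $4$ contains a nonzero point of $\bZ^2$.

\medskip

Here is the idea. We must show that a small multiple of $F(U_X)$ has no
nonzero lattice points. Minkowski's theorem requires symmetry, and
$U_X\cap\ker F$ may be very far from symmetric. This is why \cite{AB} needs
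the boundedness of the fibers. However, there is always \emph{one} lattice
direction in which it is symmetric enough. We divide out that direction only,
and then start again.

\begin{Proposition}\label{prop}
Let $F\colon N\to N'$ be a surjection of lattices with $\dim\ker F=m$, and
let $U\subset N\otimes\bR$ be a convex set containing $0$. Assume that the
lattice points of $U\cap\ker F$ generate $\ker F$ as a cone. If $\eps>0$ and
$\eps U\cap N=\{0\}$, then $\delta_m(\eps)F(U)\cap N'=\{0\}$.
\end{Proposition}

\begin{proof}
We use induction on $m$. If $m=0$, then $F$ is an isomorphism and there is
nothing to prove. Let $m\ge1$. Since $U$ is convex and contains $0$, we have
$aU+bU\subset cU$ whenever $a,b\ge0$ and $a+b\le c$.

\smallskip
1) \emph{There is a nonzero lattice point $P\in\ker F$ with $\pm P\in mU$.}

Let $S$ be the set of nonzero lattice points of $U\cap\ker F$.
Carath\'eodory's theorem, applied to the negative of a point of $S$, gives a
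relation
\[
  q_0v_0+\dots+q_sv_s=0,\qquad v_i\in S,\quad q_i>0,\quad s\le m.
\]
Renumber so that $q_0$ is the largest coefficient, and take $P=v_0$. Then
$P\in U\subset mU$ and $-P=\sum_{i=1}^s(q_i/q_0)v_i\in mU$.

\smallskip
2) \emph{Let $\pi\colon N\to\bar N=N/(N\cap\bR P)$ be the projection, and let
$\bar\eps=\eps^2/(2m)$. Then $\bar\eps\,\pi(U)\cap\bar N=\{0\}$.}

Otherwise there are $Q\in N\setminus\bR P$ and $t\in\bR$ with
$Q+tP\in\bar\eps\,U$. The parallelogram
\[
  \bigl\{(k,p)\in\bR^2 \bigm| \bar\eps\,|k|+m\,|p-kt|\le\eps\bigr\}
\]
has area $2\eps^2/(m\bar\eps)=4$. By Minkowski's theorem it contains an
integer point $(k,p)\ne(0,0)$, and by symmetry we may take $k\ge0$. Then
\[
  kQ+pP=k(Q+tP)+(p-kt)P\ \in\ k\bar\eps\,U+m|p-kt|\,U\ \subset\ \eps U.
\]
This lattice point is nonzero because $P$ and $Q$ are linearly independent,
which contradicts $\eps U\cap N=\{0\}$.

\smallskip
3) Write $F=\bar F\circ\pi$. The space $\ker\bar F=\pi(\ker F)$ has dimension
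$m-1$ and is generated as a cone by $\pi(S)\subset\pi(U)\cap\bar N$. By 2),
the induction hypothesis applies to $\bar F$, $\pi(U)$ and $\bar\eps$. It
gives $\delta_{m-1}(\bar\eps)F(U)\cap N'=\{0\}$, and
$\delta_{m-1}(\bar\eps)=\delta_m(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may replace $Y$ by an invariant affine chart, given by a strongly convex
cone $C$. By Facts \ref{fact:lt}--\ref{fact:convex}, the map $F$ is
surjective, $\Supp\Sigma_X=F^{-1}(C)$, the set $U_X$ is convex, and
$\eps U_X\cap N_X=\{0\}$.

For every face $\tau$ of $C$, the cone $F^{-1}(\tau)$ is generated by the
$P_i$ that it contains. Indeed, any of its points is a combination of some of
the $P_i$ with positive coefficients. Their images lie in $C$, and hence in
$\tau$, because $\tau$ is a face.

For $\tau=\{0\}$, this shows that Proposition~\ref{prop} applies to $U_X$.
For a ray $\tau$ with primitive generator $w$, it shows that $F(P_i)=cw$ for
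some $i$ and some integer $c\ge1$, so that $w\in F(U_X)$. Since $U_Y$ is the
convex hull of $0$ and these generators $w$, we get $U_Y\subset F(U_X)$. The
Proposition now gives $\delta_m(\eps)U_Y\cap N_Y=\{0\}$, so $Y$ is
$\delta_m(\eps)$-lt by Fact~\ref{fact:lt}.
\end{proof}

The main theorem is now proved. We turn to the optimality of the exponent.
The next example is essentially \cite[Example 1.4]{Chen} with its vertical
ray split into two.

\begin{Example}\label{ex}
Fix $m\ge1$ and $l\ge2$. Define $u_1=l$ and $u_{i+1}=u_i(u_i+1)$, and put
$r=u_{m+1}$. Then $r>l^{2^m}$. From $1/(u_i+1)=1/u_i-1/u_{i+1}$ we get
\begin{equation}\label{eq:sum}
  \sum_{i=1}^m\frac1{u_i+1}=\frac1l-\frac1r.
\end{equation}
Let $F\colon\bZ^m\oplus\bZ^2\to\bZ^2$ be the projection. Let $e_1,\dots,e_m$
be the standard basis of $\bZ^m$ and $e=e_1+\dots+e_m$. Consider the vectors
\begin{gather*}
  P_0=(-e;0,0),\qquad P_\pm=(-le;r,\pm1),\\
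  P_i=\bigl((u_i+1)e_i-le;0,0\bigr)\quad(1\le i\le m).
\end{gather*}
They are primitive, since $u_1=l$ and $l$ divides every $u_i$. The vectors
$P_0,\dots,P_m$ span $\bR^m$, and by \eqref{eq:sum} they satisfy
$\frac lrP_0+\sum_{i=1}^m\frac{P_i}{u_i+1}=0$. So they are the vertices of a
simplex with $0$ in its interior.

Let $\Sigma_X$ consist of the cones generated by a proper subset of
$\{P_0,\dots,P_m\}$ together with a subset of $\{P_+,P_-\}$. Let $Y$ be the
affine surface of the cone $C$ generated by $(r,1)$ and $(r,-1)$. Over $\bR$,
the fan $\Sigma_X$ is the product of a quadrant and the fan over the faces of
the simplex. Hence it is simplicial with support $F^{-1}(C)$, and $\ell_X$ is
strictly convex with respect to it. It has $m+3$ rays in dimension $m+2$, so
$\rho(X/Y)=1$. Thus $X\to Y$ is a $\bQ$-factorial toric Mori fiber space.
\end{Example}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
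Take Example~\ref{ex}, with coordinates $(x_1,\dots,x_m;y,z)$. We have
$\ell_Y=y/r$, so $\mld(Y)=1/r<l^{-2^m}$. It remains to show that
$\mld(X)=1/l$. By \eqref{eq:sum}, the function $\ell_X$ takes the value $1/l$
at the lattice point
\[
  (0;1,0)=\frac{P_++P_-}{2r}+\sum_{i=1}^m\frac{P_i}{u_i+1}.
\]

Conversely, let $Q=(x_1,\dots,x_m;y,z)\in\Supp\Sigma_X$ be a lattice point
with $\ell_X(Q)<1/l$. It is a nonnegative combination of the ray generators
with coefficient sum less than $1/l$. The first $m$ coordinates of every
generator are at least $-l$. Hence $x_i>-1$, that is, $x_i\ge0$. Also
$y\ge r|z|$, because $F(Q)\in C$. By \eqref{eq:sum}, the linear form
\[
  \varphi=\sum_{i=1}^m\frac{x_i}{u_i+1}+\frac yr
\]
is negative at $P_0$ and equals $l/r$ at every other generator. So
$\varphi(Q)<1/r$. All denominators in $\varphi$ are at most $r$, and
therefore the nonnegative integers $x_i$ and $y$ vanish. Then $z=0$ as well,
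and $Q=0$.
\end{proof}

\section{Miscellaneous remarks}

At the cost of a worse constant, even Minkowski's theorem can be avoided. For
$\eps<1$, the box principle on the circle gives integers $k,p$ with
$1\le k\le2m/\eps$ and $|p-kt|\le\eps/(2m)$. This suffices for step 2) of
Proposition~\ref{prop} if one takes $\bar\eps=\eps^2/(4m)$.

The proof of Theorem~\ref{thm:main} also bounds multiplicities of fibers, as
do \cite{BC} and \cite{Chen}. If $F(P_i)=cw$ as in that proof, then $c$ is
the multiplicity of the divisor of $P_i$ in the fiber over the generic point
of the divisor of $w$. Since $w\in c^{-1}F(U_X)$, Proposition~\ref{prop}
gives $c<1/\delta_m(\eps)$.

Finally, multiplying Example~\ref{ex} by an affine space shows that $2^m$ is
the correct exponent for every $n\ge2$. We do not claim that the constant in
$\delta_m(\eps)$ is the best possible.

\end{document}
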